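\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Automorphisms of curves of genus four in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism groups of smooth projective curves of genus four over algebraically closed fields of every positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

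A smooth projective curve $X$ of genus $4$ is either hyperelliptic or the intersection of a quadric and a cubic in $\bbP^3$. In the second case, the quadric is unique, and it is either smooth or a cone. The group $\Aut(X)$ is finite.

Over the complex numbers, the study of these groups goes back to Wiman \cite{Wiman}. Thirty groups occur, see \cite{KK}, \cite{Bogopolski}, \cite{Kimura}, and \cite{MSSV}. In positive characteristic, the corresponding problem was solved by Igusa \cite{Igusa} for curves of genus $2$. For plane quartics, it was solved by Nart and Ritzenthaler \cite{NR} in characteristic $2$ and by Dolgachev and Martin \cite{DM} in odd characteristic.

In genus $4$, as far as we know, only special classes of curves have been treated. In odd characteristic, hyperelliptic curves are covered by the work of Sanjeewa \cite{Sanjeewa} on cyclic covers of the line. Again in odd characteristic, the curves on a cone are the branch curves of del Pezzo surfaces of degree $1$, so their groups can be read off from \cite{DM}. Some Artin--Schreier curves of genus $4$ appear in \cite{VM}, \cite{GV}, and \cite{LM}. This leaves the curves on a smooth quadric, which form an open dense subset of the moduli space, and most curves in characteristic $2$.

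An action of a group of order prime to the characteristic $p$ lifts to characteristic $0$. So, following the strategy used for del Pezzo surfaces in \cite{DM}, we divide the problem into two parts. First, we find normal forms for the curves with an automorphism of order $p$ and compute their groups, see Sections \ref{S:five}--\ref{S:two}. We include short proofs in the known cases, since we need the equations. Then, in Section \ref{S:tame}, we use these equations to decide which groups from the complex list remain full automorphism groups after reduction modulo $p$. The outcome is the following.

\begin{theorem*}
Let $k$ be an algebraically closed field of characteristic $p>0$. The automorphism groups of smooth projective curves of genus $4$ over $k$ are exactly the groups that appear for this $p$ in Table \ref{tbl:wild} or Table \ref{tbl:tame} in the Appendix. There are $18$ of them if $p=2$, $23$ if $p=3$, $24$ if $p=5$, and $30$ if $p\ge 7$.
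\end{theorem*}

For the groups of order divisible by $p$, Table \ref{tbl:wild} also records on which of the three types of curves they occur, and it gives an example in each case. Ten of these groups are absent from the complex list.

\section{Notation}

Throughout, $k$ is algebraically closed of characteristic $p>0$, $X$ is a smooth projective curve of genus $4$ over $k$, and $G=\Aut(X)$. A finite group is \emph{wild} if $p$ divides its order, and \emph{tame} otherwise.

\begin{itemize}
\item $C_n$ is cyclic of order $n$, and $\mu_n\subset k^\times$ is the group of $n$-th roots of unity.
\item $D_{2n}$ is dihedral of order $2n$, $Q_8$ is the quaternion group, and $SD_{32}$ is semi-dihedral of order $32$.
\item $\frakS_n$ and $\frakA_n$ are the symmetric and the alternating group.
\item $2^{1+6}_-$ is the extraspecial group of order $128$ whose faithful irreducible representation is symplectic.
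\item $A.B$ is an extension of $B$ by a normal subgroup $A$, and $A:B$ is a split extension.
\item In $C_3^2:C_4$, a generator of $C_4$ acts by inversion. In $C_3:D_8$ and $C_5:D_8$, the kernel of the action is $C_2^2$.
\end{itemize}

\section{Preliminaries}

\subsection{The canonical map}
We distinguish three types of curves.

\smallskip
\emph{Type H.} The curve $X$ is hyperelliptic. The hyperelliptic involution $\iota$ is central, and we write $\bar G=G/\langle\iota\rangle\subset\PGL_2(k)$. If $p\neq2$, then $\bar G$ is the stabilizer of the set $B$ of ten branch points.

\smallskip
\emph{Type K.} The canonical model lies on a cone. Then $X$ is given in $\bbP(1,1,2)$ by
\begin{equation}\label{eq:cone}
F=x^3+a_2(t_0,t_1)x^2+a_4(t_0,t_1)x+a_6(t_0,t_1)=0,
\end{equation}
with $\deg a_i=i$. Conversely, every smooth curve of this form has genus $4$ and Type K. We often set $(t_0,t_1)=(1,t)$. Every automorphism of $X$ extends uniquely to the cone, where it acts linearly on $(t_0,t_1)$ and sends $x$ to $cx+b(t_0,t_1)$ with $\deg b=2$. We write $\bar G$ for the image of $G$ in the automorphism group of the $t$-line. The kernel of $G\to\bar G$ is the deck group of a map of degree $3$, so it has order $1$ or $3$.

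If $p\ne3$, we may assume that $a_2=0$. This forces $b=0$, and we obtain
\begin{equation}\label{eq:conegroup}
G=\{g\in\GL_2(k) : a_4\circ g=a_4,\ a_6\circ g=a_6\}/\{\pm1\}.
\end{equation}
In this case, the kernel of $G\to\bar G$ is central, and it is non-trivial if and only if $a_4=0$.

\smallskip
\emph{Type Q.} The canonical model lies on a smooth quadric. Then $X\subset\bbP^1\times\bbP^1$ is given by a polynomial $F=\sum_{i,j=0}^3c_{ij}x^iy^j$, and $G$ is the stabilizer of $X$ in $\Aut(\bbP^1\times\bbP^1)$. Let $G^0\subseteq G$ be the subgroup of index at most $2$ that preserves each ruling. The kernels of the two projections $G^0\to\PGL_2(k)$ have order $1$ or $3$. We call them the \emph{deck groups} of $X$.

\begin{lemma}\label{lem:sylow}
Let $X$ be of Type Q, and let $P\subseteq G^0$ be a group of translations of $(x,y)$ that acts faithfully on both factors. Then $|P|\le3$. If $|P|=3$, then $(\infty,\infty)\notin X$.
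\end{lemma}

\begin{proof}
Each of the lines $x=\infty$ and $y=\infty$ meets $X$ in a $P$-invariant divisor of degree $3$, and $P$ acts freely on these lines away from $(\infty,\infty)$. If one of the assertions failed, both divisors would be equal to $3(\infty,\infty)$. But a smooth curve cannot be tangent to both lines at this point.
\end{proof}

\subsection{Artin--Schreier covers}
Assume that $D\cong C_p$ acts faithfully on $X$, with quotient of genus $h$ and ramification breaks $m_1,\dots,m_r$. The $m_i$ are positive integers prime to $p$, and the Hurwitz formula reads
\begin{equation}\label{eq:RH}
6=p(2h-2)+(p-1)\sum_{i=1}^r(m_i+1).
\end{equation}

\begin{lemma}\label{lem:primes}
If $G$ is wild, then $p\le5$. If moreover $p=5$, then $h=0$.
\end{lemma}

\begin{proof}
If $h\ge1$, then \eqref{eq:RH} gives $p\le3$. If $h=0$, it shows that $p-1$ divides $8$.
\end{proof}

If $h=0$, then $X$ has an equation $w^p-w=f(t)$. We write $f\equiv f'$ if $f-f'=r^p-r$ for some $r\in k(t)$. Each class contains a unique \emph{reduced} function, that is, a linear combination of the functions $t^m$ and $(t-a)^{-m}$ with $m>0$ prime to $p$. The $m_i$ are the orders of its poles. By Artin--Schreier theory, the normalizer of $D$ satisfies
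\begin{equation}\label{eq:AS}
N_G(D)/D=\{\gamma\in\PGL_2(k): f\circ\gamma\equiv\epsilon f\text{ for some }\epsilon\in\bbF_p^\times\},
\end{equation}
and $\gamma$ centralizes $D$ if and only if $\epsilon=1$.

\subsection{Wild finite subgroups of $\Aut(\bbP^1)$}
We will use Dickson's classification in the following form, see \cite{VM}.

\begin{theorem}\label{thm:dickson}
A wild finite subgroup of $\PGL_2(k)$ is conjugate to one of the following groups.
\begin{enumerate}
\item A group $V:\mu_n$ of affine maps, where $V\neq0$ is a finite additive subgroup of $k$ with $\mu_nV=V$.
\item $\PSL_2(q)$ or $\PGL_2(q)$, where $q$ is a power of $p$.
\item If $p=2$: a dihedral group $D_{2n}$ with $n$ odd.
\item If $p=3$: a group isomorphic to $\frakA_5$.
\end{enumerate}
If $p=2$, then every tame finite subgroup is cyclic, and every element of even order is an involution with exactly one fixed point.
\end{theorem}

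The orbits of $\PSL_2(q)$ on $\bbP^1(k)$ that are not free are $\bbP^1(\bbF_q)$ and its complement in $\bbP^1(\bbF_{q^2})$. The ring of polynomials invariant under translation by $V$ is generated by the additive polynomial $\prod_{e\in V}(t-e)$.

\subsection{The classification in characteristic $0$}
We need the following facts from \cite{KK}, \cite{Bogopolski}, \cite{Kimura}, and \cite{MSSV}. They are used only in Section \ref{S:tame}.

\begin{theorem}\label{thm:complex}
The automorphism groups of complex curves of genus $4$ are the thirty groups $\Gamma$ of Table \ref{tbl:tame}. For each of them, the Hurwitz space of curves of genus $4$ with a $\Gamma$-action has a component of the listed dimension $\delta$ whose general member has automorphism group $\Gamma$. For the groups marked H, this component can be chosen to consist of hyperelliptic curves. If $\delta=0$, then there is a unique curve with automorphism group $\Gamma$. Six of these curves are
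\[
\begin{array}{rlcrl}
C_{10}:& x^3-x=t^5, &\quad& C_{12}:& x^3+x=t^6,\\
SD_{32}:& y^2=x^9-x, && C_6\times\frakS_3:& x^3=t^6+1,\\
(C_5:D_8):& y^2=x^{10}+1, && C_3\times\frakS_4:& x^3=t^5-t.
\end{array}
\]
\end{theorem}

\section{Wild automorphism groups in characteristic $5$}\label{S:five}

\begin{theorem}\label{thm:five}
Assume that $p=5$ and that $G$ is wild. Then $X$ is one of the following curves.
\begin{enumerate}
\item $x^3+ax=t^5-t$ with $a\ne0$. It has Type K and $G\cong D_{10}$.
\item $x^3=t^5-t$. It has Type K and $G\cong C_3\times\frakS_5$.
\item $y^2=(x^5-x)^2-a$ with $a\neq0$. It has Type H and $G\cong D_{20}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:primes} and \eqref{eq:RH}, the curve is given by $t^5-t=f(x)$, where $f$ has either one triple pole or two simple poles.

In the first case, we may assume that $f=x^3+ax$, and we apply \eqref{eq:conegroup}. The roots of $a_6$ form the set $\bbP^1(\bbF_5)$, and $a_6\circ g=\det(g)a_6$ for $g\in\GL_2(5)$. Hence the matrices that fix $a_6$ are the $\lambda g$ with $g\in\GL_2(5)$ and $\lambda^6\det g=1$. If $a\neq0$, then $\lambda g$ must also fix $t_0^4$, so $g$ is triangular and $\lambda\in\bbF_5$. Thus, $G$ is a Borel subgroup of $\PSL_2(5)$, which is $D_{10}$. If $a=0$, then $G$ is a central extension of $\PGL_2(5)\cong\frakS_5$ by $C_3$, and the choice $\lambda^2=\det g$ splits it.

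In the second case, we may assume that $f=x+c/x$. Taking the discriminant with respect to $x$ and renaming the variables, we get the equation in (3). A set of ten points is not a union of orbits of $\PSL_2(5^e)$. So $\bar G=V:\mu_n$ fixes $\infty$, and $V=\bbF_5$. The group $\bar G/V$ acts faithfully and by affine maps on the line with coordinate $x^5-x$, where it preserves $\{\pm\sqrt a\}$. Therefore, $\bar G$ is generated by $x\mapsto x+1$ and $x\mapsto-x$. Both maps lift with $y$ fixed, so $G\cong D_{10}\times C_2\cong D_{20}$.
\end{proof}

\section{Wild automorphism groups in characteristic $3$}\label{S:three}

In this section, $p=3$, and we write $u=x^3-x$, $v=y^3-y$, and $z=x-y$.

\subsection{Hyperelliptic curves}

\begin{theorem}\label{thm:3H}
Assume that $X$ has Type H and that $G$ is wild. Then $X$ is one of the following curves.
\begin{enumerate}
\item $y^2=f(u)$, where $f$ is a cubic whose roots have non-zero sum. Here, $G\cong C_6$.
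\item $y^2=x^9+ax^3+x$ with $a\ne0$. Here, $G\cong C_3^2:C_4$.
\item $y^2=x^9-x$. Here, $G\cong C_2.\PGL_2(9)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $B$ is projectively equivalent to $\bbP^1(\bbF_9)$, we are in Case (3). Assume that it is not. The orbits of $\PSL_2(3)$ have lengths $4$, $6$, and $12$, so $\bbP^1(\bbF_9)$ is its only invariant set of ten points. Hence, $\bar G$ contains no conjugate of $\PSL_2(3)$, and Theorem \ref{thm:dickson} gives $\bar G=V:\mu_n$. Since $|B|=10$, we have $\infty\in B$ and $|V|\in\{3,9\}$.

If $|V|=9$, we may assume that $B=V\cup\{\infty\}$. By our assumption, $V$ is not a line over $\bbF_9$. This gives $n=2$ and the equation in (2). The map $x\mapsto-x$ lifts to $(x,y)\mapsto(-x,\sqrt{-1}\,y)$, so $G\cong C_3^2:C_4$.

If $|V|=3$, we may assume that $X$ is given by $y^2=f(u)$ with $f$ a cubic, and $n\le2$. Three distinct elements of $k$ have sum zero if and only if they form a coset of an additive subgroup. So the roots of $f$ have sum zero if and only if $B$ is invariant under nine translations, which is not the case here. An involution $u\mapsto c-u$ that preserves the roots fixes one of them and forces their sum to be zero. Thus, $n=1$ and $G\cong C_6$. Conversely, the same criterion shows that a curve as in (1) does not belong to Case (2) or (3).
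\end{proof}

\subsection{Curves on a cone}
The following list agrees with the one obtained from \cite{DM} by dividing by the Bertini involution.

\begin{theorem}\label{thm:3K}
The wild automorphism groups of curves of Type K are
\[
C_3,\quad C_6,\quad \frakS_3,\quad C_3^2,\quad \frakA_4,\quad C_3:D_8,\quad C_5\times\frakS_3.
\]
The last group occurs only for the curve $x^3-x=t^5$.
\end{theorem}

\begin{proof}
We use Equation \eqref{eq:cone}.

\smallskip
\underline{Case 1}: $a_2\ne0$.
\smallskip

Comparing the coefficients of $x^2$ and $x$ shows that $G=\bar G$. We may assume that $\bar G$ contains $t\mapsto t+1$. Since the roots of $a_2$ are $G$-invariant, we may take $a_2=t_0^2$. Every automorphism then has the form $(t,x)\mapsto(\mu t+\nu,x+b(t))$, with
\[
a_4(\mu t+\nu)+2b(t)=a_4(t).
\]
After a substitution in $x$, we have $a_4=\alpha t^4+\beta t^3$. The coefficient of $t^3$ for $(\mu,\nu)=(1,1)$ gives $\alpha=0$. If $\beta=0$, then $b=0$ and $a_6\in k[t^3-t]$, so $a_6$ has no term $t^5$. Then $F$ is congruent to $x^3+ct_1^6$ modulo $t_0^2$, and $X$ is singular. So $\beta\neq0$, and we get $\mu=1$ and $b=\beta\nu^3$. Evaluating the identity $F(t+\nu,x+b)=F(t,x)$ at the origin yields an equation of degree $9$ for $\nu$. Hence, $G$ is $C_3$ or $C_3^2$.

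The curve $x^3+x^2+t^3x+t^6+t=0$ is smooth and admits the automorphisms $(t+\nu,x+\nu^3)$ with $\nu^9+\nu=0$. So it realizes $C_3^2$.

\smallskip
From now on, $a_2=0$. Then $a_4\ne0$, because $X$ is not rational. The kernel of $G\to\bar G$ consists of the maps $x\mapsto x+b$ with $b^3+a_4b=0$, so it is non-trivial if and only if $a_4$ is a square.

\smallskip
\underline{Case 2}: $a_2=0$ and $a_4$ is not a square.
\smallskip

Again $G=\bar G$, and we may assume that it contains $t\mapsto t+1$. Since $a_4$ is invariant and not a square, we may take $a_4=t^3-t$. Then $G\subseteq\PGL_2(3)\cong\frakS_4$. A lift $x\mapsto cx+b$ of $t\mapsto-t$ would satisfy $c^2=-1$, so its square would be a non-trivial element of the kernel. All transpositions are conjugate to $t\mapsto -t$, so $G$ contains none of them. Thus, $G$ is $C_3$ or $\frakA_4$.

The equation $x^3+(t^3-t)x+(t^3-t)^2+1=0$ is invariant under $\SL_2(3)$, because the roots of $a_6$ form the orbit $\bbF_9\setminus\bbF_3$ and $\SL_2(3)$ has no non-trivial characters over $k$. Singular points can only lie over $\bbP^1(\bbF_3)$, and there is none over $t=0$. So this curve realizes $\frakA_4$.

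\smallskip
\underline{Case 3}: $a_2=0$ and $a_4=-t_0^2t_1^2$.
\smallskip

Put $w=x/t$. By \eqref{eq:RH}, after rescaling $t$, the curve is given by
\[
w^3-w=a(t^2+t^{-2})+bt+ct^{-1},\qquad a\neq0.
\]
By \eqref{eq:AS}, $\bar G$ consists of the maps $t\mapsto\lambda t^{\pm1}$ that preserve the right-hand side up to sign. In particular, $\lambda^4=1$. If $b=c=0$, all eight maps occur and $G\cong C_3:D_8$. Otherwise, $t\mapsto-t$ does not occur, so $|\bar G|\le2$. We get $C_6$ for $b=c\ne0$, we get $\frakS_3$ for $b=\sqrt{-1}\,c\neq0$, and we get $C_3$ for $b\ne0=c$.

\smallskip
\underline{Case 4}: $a_2=0$ and $a_4=-t_0^4$.
\smallskip

By \eqref{eq:RH}, after an affine change of $t$, the curve is given by $x^3-x=t^5+bt^2+at$. A non-trivial translation part would produce a term $t^4$. So $\bar G$ consists of the maps $t\mapsto\lambda t$ with $\lambda^{10}=1$, $b\lambda^2=b\lambda^5$, and $a\lambda=a\lambda^5$. Therefore, $G\cong C_3$ if $b\neq0$, $G\cong\frakS_3$ if $b=0\neq a$, and $G\cong C_5\times\frakS_3$ if $a=b=0$.
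\end{proof}

\subsection{Curves on a smooth quadric}
We begin with the curves on which one of the two rulings defines a Galois cover. The last case of the following lemma is due to Valentini and Madan \cite{VM}.

\begin{lemma}\label{lem:3deck}
Assume that $X$ has Type Q and a non-trivial deck group. Then $X$ is given by
\begin{equation}\label{eq:3deck}
x^3-x=\sum_{i\in\bbF_3}\frac{c_i}{y-i},\qquad c_i\neq0.
\end{equation}
The group $G$ is $C_3$ if the $c_i$ are distinct, $\frakS_3$ if exactly two of them agree, and $\frakS_3\times\frakS_3$ if all of them agree.
\end{lemma}

\begin{proof}
Let the deck group $D$ be generated by $(x+1,y)$. Then $X$ is given by $u=f(y)$ with $\deg f=3$. By \eqref{eq:RH}, $f$ has three simple poles, which gives \eqref{eq:3deck}. A map $y\mapsto\epsilon y+e$ that induces the permutation $\pi$ of the poles replaces $(c_i)$ by $(\epsilon c_{\pi(i)})$. Since $\pi$ has a cycle of odd length, the equality $(c_{\pi(i)})=-(c_i)$ is impossible. So, by \eqref{eq:AS}, $N_G(D)/D$ is the stabilizer of $(c_i)$ in $\frakS_3$, and its transpositions invert $D$.

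Note that $N_G(D)=G^0$. If $G\neq G^0$, then both deck groups are non-trivial, so $9$ divides $|G^0|$ and the $c_i$ agree. This settles the first two cases. In the last case, $|G^0|=18$ and $X$ is given by $uv=c$. Hence $G$ is the group
\begin{equation}\label{eq:A}
A=\{(\epsilon x+a,\epsilon y+b),\ (\epsilon y+a,\epsilon x+b) : a,b\in\bbF_3,\ \epsilon=\pm1\}\cong\frakS_3\times\frakS_3.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:3normal}
Assume that $X$ has Type Q and trivial deck groups, and that $G$ is wild. Let $P$ be a $3$-Sylow subgroup of $G$. Then there are coordinates, unique up to the group $A$ of \eqref{eq:A}, in which $P=\langle(x+1,y+1)\rangle$ and $X$ is given by
\begin{equation}\label{eq:3normal}
uv+q(z)=0,\qquad 1\le\deg q\le2.
\end{equation}
We have $N_G(P)\cong D_{12}$ if $q(e-z)=q(z)$ for some $e\in\bbF_3$, and $N_G(P)\cong\frakS_3$ otherwise.
\end{lemma}

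\begin{proof}
By Lemma \ref{lem:sylow}, we may assume that $P$ is as stated and that $c_{33}=1$. The polynomials of bidegree at most $(2,2)$ form a free $k[P]$-module of rank $3$, so the invariant ones are spanned by $1,z,z^2$. Therefore,
\begin{equation}\label{eq:3general}
F=uv+au+bv+q(z),\qquad \deg q\le2.
\end{equation}
A translation makes $a=b=0$. This means that $X$ meets both lines at infinity in $\bbF_3$, which, together with the form of $P$, determines the coordinates up to $A$. In particular, $N_G(P)\subseteq A$. The polynomial $q$ is not constant, because the deck groups are trivial.

The group $A$ fixes $uv$. It acts on $z$ through the group of maps $z\mapsto\pm z+e$, $e\in\bbF_3$, and the kernel is the direct factor $\langle P,(-y,-x)\rangle\cong\frakS_3$. No non-trivial translation preserves $q$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:3A4}
In the situation of Lemma \ref{lem:3normal}, assume that $P$ is not normal in $G$. Then $X$ is isomorphic to a curve
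\begin{equation}\label{eq:3A4}
uv+az^3-z^2+1=0,\qquad a\neq0,
\end{equation}
and the coefficient of $z^2$ in its normal form \eqref{eq:3normal} is $-1$. All curves \eqref{eq:3A4} are smooth. They satisfy $G\cong\frakS_4$ if $a^2\neq-1$, and $G\cong\frakS_5$ if $a^2=-1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:dickson}, $G^0$ is $\frakA_4$, $\frakS_4$, or $\frakA_5$, so it contains a copy of $\frakA_4$. Both projections of this subgroup are conjugate to $\PSL_2(3)$, and all automorphisms of $\PSL_2(3)$ are induced by $\PGL_2(3)$. So we may assume that $\PSL_2(3)$ acts diagonally. Then $F$ has the form \eqref{eq:3general} and is invariant under $\SL_2(3)$. Invariance under $(-1/x,-1/y)$ means that
\[
c_{ij}=(-1)^{i+j}c_{3-i,3-j}.
\]
Since $z^2=x^2+xy+y^2$, these conditions amount to $b=-a$ and $q=-z^2+az+1$. As $u-v+z=z^3$, we obtain \eqref{eq:3A4}, so far with arbitrary $a$.

The curve is transversal to the lines at infinity. The partial derivatives of $F$ are $x-y^3$ and $y-x^3$, and they vanish at the points $(x,x^3)$ with $x\in\bbF_9$. There, $F=1$ if $x\in\bbF_3$, and $F=az^3$ with $z\ne0$ otherwise. So $X$ is smooth if and only if $a\neq0$.

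Now let $X$ be any of these smooth curves. The involution $(-y,-x)$ and $\PSL_2(3)$ generate a subgroup $\frakS_4\subseteq G$, and $[G:G^0]=2$. By Lemma \ref{lem:3deck}, the deck groups are trivial. If $G^0\cong\frakS_4$, then $G^0$ is the diagonal $\PGL_2(3)$. But $(-x,-y)$ does not preserve $X$. If $G^0\cong\frakA_5$, then $G\cong\frakS_5$, because $\frakA_5\times C_2$ does not contain $\frakS_4$. So $G$ is $\frakS_4$ or $\frakS_5$.

Choose $r$ with $r^3-r=a$. The substitution $(x+r,y-r)$ transforms $F$ into the normal form \eqref{eq:3normal} with
\[
q(z)=-(z-r+a)^2+1-a^2.
\]
If $G\cong\frakS_5$, then $N_G(P)$ has order $12$. By Lemma \ref{lem:3normal}, this forces $r-a\in\bbF_3$, that is, $a^2=-1$. The two values $a=\pm\sqrt{-1}$ give curves that are exchanged by $(y,x)$.

It remains to see that $\frakS_5$ does occur. Let $e_i$ be the elementary symmetric polynomials, and consider Bring's curve $e_1=e_2=e_3=0$ in $\bbP^4$. The coordinates of any of its points are the roots of a polynomial $T^5+\alpha T+\beta$ with $(\alpha,\beta)\neq(0,0)$. Such a polynomial has at least four distinct roots, so the Jacobian matrix has rank $3$. Thus, Bring's curve is a smooth canonical curve of genus $4$ with a faithful action of $\frakS_5$. By Theorem \ref{thm:3K} and Lemma \ref{lem:3deck}, it satisfies the hypotheses of the present lemma.
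\end{proof}

\begin{theorem}\label{thm:3Q}
The wild automorphism groups of curves of Type Q are
\[
C_3,\quad\frakS_3,\quad D_{12},\quad\frakS_4,\quad\frakS_3\times\frakS_3,\quad\frakS_5.
\]
The last group occurs for exactly one curve.
\end{theorem}

\begin{proof}
By the three lemmas, we only have to realize $D_{12}$. Consider $F=uv+z^2+1$. Its partial derivatives vanish only where $u=z=-v$. At such a point, $z^3=u-v+z=0$ and $F=1$. So the curve is smooth, and $G$ contains $D_{12}$. If $G\cong\frakS_3\times\frakS_3$, then its $3$-Sylow subgroup is the group of translations by $\bbF_3^2$, which does not preserve $F$. The coefficient of $z^2$ excludes $\frakS_5$. Hence, $G\cong D_{12}$.
\end{proof}

\section{Wild automorphism groups in characteristic $2$}\label{S:two}

In this section, $p=2$.

\subsection{Hyperelliptic curves}
The curve is given by $y^2+y=f(x)$ with $f$ reduced. By \eqref{eq:RH}, the orders of the poles of $f$ are
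\[
(9),\quad(7,1),\quad(5,3),\quad(5,1,1),\quad(3,3,1),\quad(3,1,1,1),\quad\text{or}\quad(1,1,1,1,1).
\]
By \eqref{eq:AS}, $\bar G$ is the stabilizer of the class of $f$. If an element of $\bar G$ fixes a pole of order $m$, then its derivative at this pole is an $m$-th root of unity.

The first case is known from \cite{GV} and \cite{LM}.

\begin{lemma}\label{lem:2one}
Let $f=x^9+ax^7+bx^5+cx^3+dx$. If $a\neq0$, then $G\cong C_2$. If $a=0$, then $G\cong2^{1+6}_-:C_n$, where $n=1$ if $b\neq0$, $n=3$ if $b=0\neq c$, and $n=9$ if $b=c=0$.
\end{lemma}

\begin{proof}
An element of $\bar G$ has the form $x\mapsto\lambda x+e$ with $\lambda^9=1$. If $a\neq0$, then the coefficients of $x^7$ and $x^5$ give $\lambda=1$ and $e=0$.

Let $a=0$. Then $f(x+e)+f(x)\equiv E(e)^{1/8}x$, where
\[
E(e)=e^{64}+b^8e^{32}+c^8e^{16}+c^4e^4+b^2e^2+e.
\]
So the translations in $\bar G$ form a group of order $64$, and we may assume that $d=0$. The coefficients of $x^5$ and $x^3$ give $b\lambda^5=b$ and $c\lambda^3=c$. Conversely, every such $\lambda\in\mu_9$ defines an automorphism $(\lambda x,y)$. Hence, $G=P:C_n$ with $|P|=128$ and $n$ as stated.

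Let $g\in P\setminus\langle\iota\rangle$. The automorphisms $g$ and $g\iota$ have a single fixed point, and its multiplicity is at least $2$ for both. The mean of the two multiplicities is the multiplicity of the fixed point of the induced translation \cite[IV, Proposition 3]{Serre}, which is $2$. By the Lefschetz formula, $g$ has trace $0$ on $H^1(X,\mathbb{Q}_\ell)$. Since $\iota$ acts as $-1$, the character of this representation of $P$ has norm $1$. So the representation is absolutely irreducible, and the center of $P$ is $\langle\iota\rangle$. It is also symplectic, so $P\cong2^{1+6}_-$.
\end{proof}

\begin{theorem}\label{thm:2H}
The automorphism groups of curves of Type H are
\[
C_2,\quad C_4,\quad C_2^2,\quad C_6,\quad C_2^3,\quad D_{20},\quad 2^{1+6}_-,\quad 2^{1+6}_-:C_3,\quad 2^{1+6}_-:C_9.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:2one}, we may assume that $f$ has at least two poles. If it has exactly two, then their orders are distinct and coprime, so $\bar G$ is trivial.

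If $f$ has three poles, then $|\bar G|\le2$, so $G$ is $C_2$, $C_4$, or $C_2^2$. For $f=x^5+x^3+1/(x^2+x)$, the automorphism $(x+1,y+x^2)$ has order $4$. For $f=x^5+1/(x^2+x)$, the automorphism $(x+1,y+x^2+x+\omega)$, where $\omega^2+\omega=1$, has order $2$.

If $f$ has four poles, then $\bar G\subseteq\frakS_3$. An involution would fix the triple pole and one of the simple poles, which is impossible. So $G$ is $C_2$ or $C_6$, and $f=x^3+1/(x^3+1)$ gives $C_6$.

Finally, let $f$ have five simple poles. A non-trivial element of $\bar G$ of odd order fixes no pole, so it has order $5$. An involution fixes exactly one pole. Thus, $\bar G$ is a subgroup of $\frakA_5$ of order prime to $3$. If we write an involution of $\bar G$ as $x\mapsto x+1$, then $f(x+1)+f(x)\equiv0$ has at most simple poles, so it is constant. Therefore, both lifts of the involution are involutions. So, if $\bar G$ is a $2$-group, then $G$ is $C_2$, $C_2^2$, or $C_2^3$. The function $f=x+1/(x^4+x)$ gives $C_2^3$. If $\bar G$ contains $C_5$, then we may assume that $f\equiv a/(x^5+1)$. This class is invariant under $x\mapsto1/x$, so $\bar G\cong D_{10}$ and $G\cong D_{20}$.
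\end{proof}

\subsection{Curves on a cone}

\begin{theorem}\label{thm:2K}
The wild automorphism groups of curves of Type K are $C_2$, $C_6$, $\frakS_3$, and $C_3\times\frakS_3$.
\end{theorem}

\begin{proof}
We assume that $a_2=0$, so that $G\subset\GL_2(k)$ by \eqref{eq:conegroup}. Let a $2$-Sylow subgroup act by $t_1\mapsto t_1+et_0$ with $e\in V$. If $|V|\ge4$, then the description of the invariants of $V$ shows that $F$ is congruent to $x^3+ct_1^4x$ modulo $t_0^2$. Since $x^3+cx$ has a multiple root, $X$ would be singular. So $|V|=2$. By Theorem \ref{thm:dickson}, $\bar G$ is $C_2$ or $D_{2n}$ with $n\ge3$ odd.

In the second case, a commutator in $G$ has the form $\operatorname{diag}(\zeta,\zeta^{-1})$ in suitable coordinates, with $\zeta$ of order $n$. So only monomials $t_0^it_1^j$ with $n\mid i-j$ occur in $a_4$ and $a_6$. If $n\ge5$, then $t_0^2$ divides both forms and $X$ is singular. Hence, $\bar G$ is $C_2$ or $\frakS_3$. Central extensions of these groups by $C_3$ are split, so $G$ is one of the four groups.

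The curve $x^3+ct^2x=t^6+at^3+1$ is smooth for $a\neq0$. It has $G\cong\frakS_3$ if $c\neq0$, and $G\cong C_3\times\frakS_3$ if $c=0$. By the above, every curve with group $C_3\times\frakS_3$ has this form. The curves $x^3=g(t^2+t)$, with $g$ a cubic, depend on two moduli, so a general one has $G\cong C_6$. Finally, the curve $x^3+x=(t^2+t)^3+1$ is smooth. Its group $G=\bar G$ fixes the root of $a_4=t_0^4$, so $G\cong C_2$.
\end{proof}

\subsection{Curves on a smooth quadric}
Let $X$ be of Type Q with $G$ wild. By Lemma \ref{lem:sylow}, a $2$-Sylow subgroup of $G^0$ has order at most $2$. So the elements of odd order in $G$ form a normal subgroup $O$, with $[G^0:O]\le2$ and $[G:O]\le4$. Both projections of $O$ are cyclic, so we may assume that $O$ acts diagonally. If both projections are non-trivial, then every element of $G$ has the form $(\alpha x^{\pm1},\beta y^{\pm1})$ or $(\alpha y^{\pm1},\beta x^{\pm1})$.

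Let $\Sigma\subset[0,3]^2$ be the set of exponents that occur in $F$. Since $X$ is irreducible, $\Sigma$ meets each side of the square. Since $X$ is smooth at the four points of $\{0,\infty\}^2$, the set $\Sigma$ contains, for each corner of the square, that corner or one of its two neighbors.

\begin{lemma}\label{lem:2odd}
If $O$ is non-trivial, then $G$ is $\frakS_3$, $D_{10}$, $D_{12}$, or $\frakS_3\times\frakS_3$. All four groups occur, and the corresponding curves depend on at most three moduli.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive third root of unity.

\smallskip
\underline{Case 1}: There is a non-trivial deck group.
\smallskip

We may assume that it is generated by $(\omega x,y)$. Then $F=x^3A(y)+B(y)$, where $AB$ has six distinct roots on $\bbP^1$. The second projection of $O$ preserves the roots of $A$ and those of $B$, so it has order $1$ or $3$. If it is trivial, then $G=G^0$, because $O$ is normal. An involution of $G^0$ acts non-trivially on the $x$-line, so it inverts $O$, and $G\cong\frakS_3$. Otherwise, $O=\mu_3\times\mu_3$, and after rescaling,
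\begin{equation}\label{eq:2S3S3}
F=x^3y^3+a(x^3+y^3)+1.
\end{equation}
This curve is smooth for $a\neq0,1$. It admits the involutions $(y,x)$ and $(1/y,1/x)$. Since $[G:O]\le4$, we get $G\cong\frakS_3\times\frakS_3$.

\smallskip
In the remaining cases, $O$ is generated by $(\zeta x,\eta y)$, where $\zeta$ and $\eta$ have the same odd order $n>1$.

\smallskip
\underline{Case 2}: $n=3$.
\smallskip

After inverting $y$ if necessary, we have $\zeta=\eta=\omega$. So $i+j$ is constant modulo $3$ on $\Sigma$. The corners $(0,0)$ and $(3,3)$ show that this constant is $0$ and that both corners lie in $\Sigma$. After rescaling, $F=x^3y^3+c(x,y)+1$ with $c$ a cubic form. The substitutions $(\lambda x,y/\lambda)$ preserve this shape, so there are at most three moduli. The involution $(1/y,1/x)$ preserves $X$ and inverts $O$. So $G$ contains $\frakS_3$ and has order at most $12$, that is, $G$ is $\frakS_3$ or $D_{12}$.

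To realize both groups, add $bx^2y$ or $b(x^2y+xy^2)$ to \eqref{eq:2S3S3}, with $b$ general. The resulting curves are smooth and have $|O|=3$. The second one is invariant under $(y,x)$, so $G\cong D_{12}$. The first one is not invariant under any map $(\alpha/x,\beta/y)$, so $G^0=O$ and $G\cong\frakS_3$.

\smallskip
\underline{Case 3}: $n\ge5$.
\smallskip

Now $\Sigma$ has exactly one point on each side of the square. If $(0,0)\in\Sigma$, then the corners $(3,0)$ and $(0,3)$ force $(3,1),(1,3)\in\Sigma$, and the condition at $(3,3)$ fails. By symmetry, $\Sigma$ contains no corner. Up to exchanging $x$ and $y$, it then contains $(1,0)$, $(3,1)$, $(2,3)$, and $(0,2)$. This gives $\zeta=\eta^2$ and $n=5$, and no other monomial has the same weight. After rescaling,
\begin{equation}\label{eq:2D10}
F=x+x^3y+x^2y^3+ay^2,\qquad a\neq0.
\end{equation}
A singular point has $x,y\in k^\times$, and the equations $F=xF_x=yF_y=0$ say that the four terms of $F$ are equal there. This is possible if and only if $a=1$. So $X$ is smooth exactly for $a\neq1$.

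If $a\beta^5=1$, then the involution $(\beta^{-3}/x,\beta/y)$ preserves $X$, so $G^0\cong D_{10}$. An element of $G\setminus G^0$ would act on $\Sigma$ by a quarter turn, and hence it would invert the ratio $c_{31}c_{02}/(c_{10}c_{23})=a$. This would force $a=1$. Therefore, $G\cong D_{10}$.
\end{proof}

\begin{theorem}\label{thm:2Q}
The wild automorphism groups of curves of Type Q are
\[
C_2,\quad C_2^2,\quad\frakS_3,\quad D_{10},\quad D_{12},\quad\frakS_3\times\frakS_3.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:2odd}, it remains to treat groups of order $2$ and $4$. An automorphism of $\bbP^1\times\bbP^1$ of order $4$ is conjugate to $(y,x+1)$. Invariance of $F$ under this map means that $c_{ij}=\sum_l\binom{l}{i}c_{jl}$. For $(i,j)=(3,2),(2,3),(2,2)$, we get
\[
c_{32}=c_{23},\qquad c_{23}=c_{32}+c_{33},\qquad c_{23}=0.
\]
So $X$ would be singular at $(\infty,\infty)$. Thus, $C_4$ does not occur.

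A subgroup $C_2^2\subseteq G$ is not contained in $G^0$, so it is conjugate to $\langle(y,x),(x+1,y+1)\rangle$. Put $z=x+y$ and $w=(x^2+x)(y^2+y)$. The ring $k[x,y]$ is finite of degree $4$ over $k[z,w]$, so $k[z,w]$ is the ring of invariants. Comparing degrees in $x$, we find that
\begin{equation}\label{eq:2V4}
F=(z+a)w+g(z),\qquad\deg g\le3,
\end{equation}
where the coefficient of $zw$ is non-zero by smoothness at $(\infty,\infty)$. This curve is smooth if $g$ is a constant different from $0$, $a^3$, and $(a+1)^3$, and hence also for general $a$ and $g$. The centralizer of the group has dimension $1$, so these curves depend on exactly four moduli. By Lemma \ref{lem:2odd}, a general one has $G\cong C_2^2$.

Finally, the symmetric polynomials $F$ form a $\bbP^9$, and the centralizer of $(y,x)$ has dimension $3$. So the smooth symmetric curves depend on six moduli, and a general one has $G\cong C_2$.
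\end{proof}

\section{Tame automorphism groups}\label{S:tame}

Lemma \ref{lem:primes} and Sections \ref{S:five}--\ref{S:two} establish Table \ref{tbl:wild}. To pass between characteristic $0$ and characteristic $p$ for the remaining groups, we use a standard deformation argument.

\begin{lemma}\label{lem:tame}
Let $\Gamma$ be a tame group.
\begin{enumerate}
\item If $\Aut(X)\cong\Gamma$, then $X$ is the reduction of a curve in characteristic $0$ with automorphism group $\Gamma$.
\item Assume that $\Gamma$ is one of the groups of Theorem \ref{thm:complex}, but not the automorphism group of a curve of genus $4$ over $k$. Then there is a family with $\delta$ moduli of curves of genus $4$ over $k$ whose automorphism groups are wild and contain $\Gamma$. If $\Gamma$ is marked H, these curves are hyperelliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a curve with a faithful $\Gamma$-action, with quotient of genus $h$ and with $r$ branch points. Its equivariant deformation space is formally smooth of relative dimension $3h-3+r$ over the Witt vectors, see \cite{BM}. Specialization of automorphisms is injective, and this proves (1).

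For (2), take the geometric generic member of the component given by Theorem \ref{thm:complex}. It is a $\Gamma$-cover of the generic $r$-pointed curve of genus $h$. By the specialization theorem for prime-to-$p$ fundamental groups \cite[Exp.~XIII]{SGA1}, it has good reduction to a $\Gamma$-cover $Y$ of the geometric generic $r$-pointed curve of genus $h$ over $k$. The curve $Y$ has $\delta=3h-3+r$ moduli, and it is hyperelliptic if its lift is.

Suppose that $\Gamma'=\Aut(Y)$ is tame. The deformation space of $(Y,\Gamma')$ is formally smooth of relative dimension at least $\delta$, and it is closed in that of $(Y,\Gamma)$. So the two spaces coincide, $\Gamma'$ acts on the lift, and $\Gamma'=\Gamma$. A general specialization of $Y$ to $k$ then has automorphism group $\Gamma$, contrary to our assumption. Hence, $\Gamma'$ is wild, and spreading out $Y$ gives the required family.
\end{proof}

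\begin{theorem}\label{thm:tame}
The tame automorphism groups of curves of genus $4$ over $k$ are the tame groups of Theorem \ref{thm:complex}, with the following exceptions.
\begin{enumerate}
\item If $p=3$, then $C_{10}$, $SD_{32}$, and $C_5:D_8$ do not occur.
\item If $p=5$, then $C_6\times\frakS_3$ and $C_3\times\frakS_4$ do not occur.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tame}(1), no group outside the complex list occurs. A curve with one of the five exceptional groups would be the reduction of the corresponding curve in Theorem \ref{thm:complex}. The five equations define curves of genus $4$ in the relevant characteristic, and good reduction is unique. Moreover, the roots of $t^{q+1}+1$ form a set that is projectively equivalent to $\bbP^1(\bbF_q)$. So the reductions are $x^3-x=t^5$ and $y^2=x^9-x$ if $p=3$, and $x^3=t^5-t$ if $p=5$. Their automorphism groups are wild, which proves (1) and (2).

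It remains to realize the other groups. The trivial group occurs in every characteristic \cite{Poonen}.

\begin{itemize}
\item $p\ge7$: There are no wild groups, so Lemma \ref{lem:tame}(2) applies to every $\Gamma$.

\item $p=5$: By Theorem \ref{thm:five}, the curves with a wild group consist of two one-parameter families, whose groups embed into $D_{20}$, and one curve with group $C_3\times\frakS_5$. This settles all groups with $\delta\ge2$. No tame group with $\delta\le1$ embeds into $D_{20}$, which settles $\delta=1$. The groups $C_{18}$, $\SL_2(3)$, $SD_{32}$, and $\frakS_3\wr C_2$ do not embed into $C_3\times\frakS_5$, so they occur as well. For $C_{12}$, the curve $Y$ in the proof of Lemma \ref{lem:tame} is $x^3+x=t^6$. It has Type K with $a_4\neq0$, so it is not the curve $x^3=t^5-t$. Its group is therefore tame, and equal to $C_{12}$.

\item $p=3$: The groups in question are $C_5$, $D_{10}$, and the seven groups marked H. By Section \ref{S:three}, only three curves have a wild group of order divisible by $5$. So $C_5$, $D_{10}$, and $D_{20}$ occur. By Theorem \ref{thm:3H}, the hyperelliptic curves with a wild group depend on at most two moduli, so $C_2$, $C_4$, and $C_2^2$ occur. Only one of these curves has a group of order divisible by $8$, so $D_8$, $Q_8$, and $D_{16}$ occur.

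\item $p=2$: We need $C_3$, $C_5$, and $C_{15}$, and we use \eqref{eq:conegroup}. Six general points of $\bbP^1$ have trivial stabilizer, so a general curve $x^3=a_6$ has $G\cong C_3$. The curve $x^3+ax=t^5+1$ is smooth for every $a$ and has an automorphism of order $5$. By Theorem \ref{thm:2K}, its group is tame. So $\bar G$ is a cyclic group that contains $\mu_5$ and preserves $\mu_5\cup\{\infty\}$, that is, $\bar G=\mu_5$. Thus, $G\cong C_5$ if $a\neq0$, and $G\cong C_{15}$ if $a=0$.\qedhere
\end{itemize}
\end{proof}

This establishes Table \ref{tbl:tame} and completes the proof of the theorem stated in the Introduction.

\begin{remark}
The largest order of an automorphism group in genus $4$ is $1152$ if $p=2$, $1440$ if $p=3$, $360$ if $p=5$, and $120$ otherwise. The Hurwitz bound $84(g-1)=252$ fails exactly for the curves $y^2+y=x^9+cx^3$ in characteristic $2$, the curve $y^2=x^9-x$ in characteristic $3$, and the curve $x^3=t^5-t$ in characteristic $5$. In particular, it holds for all curves on a smooth quadric. Characteristic $2$ is the only one in which every curve of genus $4$ has a solvable automorphism group.
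\end{remark}

\clearpage
\section*{Appendix}

\begin{table}[h!]
\centering\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|c|l|}
\hline
$p$&Type&$\Aut(X)$&Order&Example\\ \hline\hline
2&H&$C_2$&2&$y^2+y=x^7+1/x$\\
&&$C_4$&4&$y^2+y=x^5+x^3+1/(x^2+x)$\\
&&$C_2^2$&4&$y^2+y=x^5+1/(x^2+x)$\\
&&$C_6$&6&$y^2+y=x^3+1/(x^3+1)$\\
&&$C_2^3$&8&$y^2+y=x+1/(x^4+x)$\\
&&$D_{20}$&20&$y^2+y=1/(x^5+1)$\\
&&$2^{1+6}_-$&128&$y^2+y=x^9+x^5$\\
&&$2^{1+6}_-:C_3$&384&$y^2+y=x^9+x^3$\\
&&$2^{1+6}_-:C_9$&1152&$y^2+y=x^9$\\ \cline{2-5}
&K&$C_2$&2&$x^3+x=(t^2+t)^3+1$\\
&&$C_6$&6&$x^3=g(t^2+t)$, $g$ a general cubic\\
&&$\frakS_3$&6&$x^3+t^2x=t^6+t^3+1$\\
&&$C_3\times\frakS_3$&18&$x^3=t^6+t^3+1$\\ \cline{2-5}
&Q&$C_2$&2&general symmetric $F$\\
&&$C_2^2$&4&\eqref{eq:2V4}, general\\
&&$\frakS_3$&6&\eqref{eq:2S3S3} plus $bx^2y$, general\\
&&$D_{10}$&10&\eqref{eq:2D10}, $a\neq0,1$\\
&&$D_{12}$&12&\eqref{eq:2S3S3} plus $b(x^2y+xy^2)$, general\\
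&&$\frakS_3\times\frakS_3$&36&\eqref{eq:2S3S3}, $a\ne0,1$\\ \hline\hline
3&H&$C_6$&6&$y^2=(x^3-x)^3+(x^3-x)^2+1$\\
&&$C_3^2:C_4$&36&$y^2=x^9+x^3+x$\\
&&$C_2.\PGL_2(9)$&1440&$y^2=x^9-x$\\ \cline{2-5}
&K&$C_3$&3&$x^3-x=t^5+t^2$\\
&&$C_6$&6&$w^3-w=t^2+t+t^{-1}+t^{-2}$\\
&&$\frakS_3$&6&$x^3-x=t^5+t$\\
&&$C_3^2$&9&$x^3+x^2+t^3x+t^6+t=0$\\
&&$\frakA_4$&12&$x^3+(t^3-t)x+(t^3-t)^2+1=0$\\
&&$C_3:D_8$&24&$w^3-w=t^2+t^{-2}$\\
&&$C_5\times\frakS_3$&30&$x^3-x=t^5$\\ \cline{2-5}
&Q&$C_3$&3&\eqref{eq:3deck}, $c_i$ distinct\\
&&$\frakS_3$&6&\eqref{eq:3deck}, $c_0\neq c_1=c_2$\\
&&$D_{12}$&12&\eqref{eq:3normal}, $q=z^2+1$\\
&&$\frakS_4$&24&\eqref{eq:3A4}, $a^2\neq-1$\\
&&$\frakS_3\times\frakS_3$&36&\eqref{eq:3deck}, $c_0=c_1=c_2$\\
&&$\frakS_5$&120&\eqref{eq:3A4}, $a^2=-1$\\ \hline\hline
5&H&$D_{20}$&20&$y^2=(x^5-x)^2-1$\\ \cline{2-5}
&K&$D_{10}$&10&$x^3+x=t^5-t$\\
&&$C_3\times\frakS_5$&360&$x^3=t^5-t$\\ \hline
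\end{tabular}
\medskip
\caption{Wild automorphism groups of curves of genus $4$}\label{tbl:wild}
\end{table}

\clearpage

\begin{table}[h!]
\centering\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$\Aut(X)$&Order&$\delta$&$p$&$\Aut(X)$&Order&$\delta$&$p$\\ \hline\hline
$1$&1&9&any&$D_{12}$&12&2&$\neq2,3$\\
$C_2$ (H)&2&7&$\neq2$&$C_{15}$&15&0&$\neq3,5$\\
$C_3$&3&3&$\neq3$&$D_{16}$ (H)&16&1&$\neq2$\\
$C_4$ (H)&4&3&$\neq2$&$C_{18}$&18&0&$\neq2,3$\\
$C_2^2$ (H)&4&4&$\neq2$&$C_3\times\frakS_3$&18&1&$\neq2,3$\\
$C_5$&5&1&$\neq5$&$D_{20}$ (H)&20&1&$\neq2,5$\\
$C_6$&6&2&$\neq2,3$&$\SL_2(3)$&24&0&$\neq2,3$\\
$\frakS_3$&6&3&$\neq2,3$&$\frakS_4$&24&1&$\neq2,3$\\
$D_8$ (H)&8&2&$\neq2$&$SD_{32}$&32&0&$\neq2,3$\\
$Q_8$ (H)&8&1&$\neq2$&$C_6\times\frakS_3$&36&0&$\neq2,3,5$\\
$C_{10}$&10&0&$\neq2,3,5$&$\frakS_3\times\frakS_3$&36&1&$\neq2,3$\\
$D_{10}$&10&1&$\neq2,5$&$C_5:D_8$&40&0&$\neq2,3,5$\\
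$C_{12}$&12&0&$\neq2,3$&$C_3\times\frakS_4$&72&0&$\neq2,3,5$\\
$C_2\times C_6$&12&1&$\neq2,3$&$\frakS_3\wr C_2$&72&0&$\neq2,3$\\
$\frakA_4$&12&1&$\neq2,3$&$\frakS_5$&120&0&$\neq2,3,5$\\ \hline
\end{tabular}
\medskip
\caption{Tame automorphism groups of curves of genus $4$. For $\delta$ and the mark H, see Theorem \ref{thm:complex}.}\label{tbl:tame}
\end{table}

\end{document}
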